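\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The stochastic Schr\"odinger equation on the full space\\ via time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Debussche and Martin on the nonlinear Schr\"odinger equation with white noise potential on $\RR^2$. Averaging the solution over short time intervals converts regularity in time into regularity in space, uniformly in the mollification of the noise. Together with the Strichartz estimate for the free equation, this gives global solutions directly, in the whole defocusing or subcritical range.
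\end{abstract}

\section{Introduction}
This note concerns the Cauchy problem
\begin{align}\label{eq:NLS}
\ii\partial_t u=\Delta u+u\xi+\lambda|u|^{2\sigma}u,\qquad u(0)=u_0
\end{align}
on $[0,T]\times\RR^2$, where $\xi$ is a real spatial white noise, $\sigma>0$ and $\lambda\in\RR$. We assume throughout that the equation is defocusing or linear ($\lambda\le0$), or else subcritical ($\sigma<1$). It models a nonlinear wave in a disordered medium. The noise is so rough that the product $u\xi$ must be renormalized, and it also grows at infinity.

Debussche and Weber \cite{DW} solved the problem on the torus with the substitution $v=e^Yu$ of Hairer and Labb\'e \cite{HL}, where $\Delta Y$ equals $\xi$ up to a smooth term. On the plane, Debussche and Martin \cite{DM} obtained local solutions under our assumption, and global ones for $\sigma<1/2$ or $\lambda=0$. Higher powers were reached by Tzvetkov and Visciglia \cite{TV1,TV2} on the torus and by Debussche, Liu, Tzvetkov and Visciglia \cite{DLTV} on the plane. Recently Mouzard and Zachhuber \cite{MZ2} constructed solutions in the energy space without loss of regularity or localization, a refinement that we do not pursue.

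Our purpose is a simpler proof of the following result.

\begin{theorem}
Let $\lambda\le0$ or $\sigma<1$. For initial data as in \cite{DM}, the renormalized equation \eqref{eq:NLS} has almost surely a unique solution on $[0,T]\times\RR^2$ for every $T>0$. It is the limit in probability of the solutions with mollified noise.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. It contains both the local and the global theorem of \cite{DM}, in the same spaces. Global existence for $\sigma\ge1/2$ is due to \cite{DLTV}, so that the novelty lies in the proof.

The difficulty is the term $\nabla Y\cdot\nabla v$ in the equation for $v$, which requires slightly more regularity than the energy provides. In \cite{DM} the equation with noise mollified at scale $\eps$ is differentiated in time. The resulting $H^2$ bound diverges as $\eps\to0$, and has to be played off against a rate of convergence for the noise. The nonlinearity is then handled by a bootstrap for short times and by a Brezis--Gallouet inequality for long times. The proof in \cite{DLTV} adds modified energies and Strichartz estimates for the mollified operator, and the one in \cite{MZ2} uses paracontrolled calculus.

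We work instead with the time average $v^h(t)=h^{-1}\int_0^hv(t+\tau)\,\dd\tau$. Since the noise does not depend on time, $v^h$ satisfies the same equation with an averaged nonlinearity. Its time derivative is a difference quotient of $v$, so elliptic regularity gives $v^h$ almost two derivatives (Lemma \ref{lem:average}). We use this observation twice.
\begin{enumerate}
\item With the energy bound alone, it shows that $\nabla Y\cdot\nabla v^h$ costs an arbitrarily small power of $1/h$. The free Strichartz estimate absorbs this loss and bounds $u$ in $L^p_tL^\infty_x$ for all $p<\infty$.
\item Gronwall's lemma now compares $v$ with its own time shift, and shows that $v$ is almost Lipschitz in time. Hence $v$ itself has almost two derivatives in space.
\end{enumerate}
No bound diverges with the mollification, so compactness and uniqueness finish the proof. We need no rates or logarithmic estimates for the noise, no difference estimate between two noises, no derivative of the nonlinearity and no separate local theory.

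Several ingredients are borrowed. The energy and moment argument of Proposition \ref{prop:energy} is that of \cite[Section 3]{DM}, and compactly supported approximations of the coefficients appear in \cite{DLTV}. Trading time derivatives for space derivatives goes back to Kato \cite{Kato}, and to Pecher \cite{Pecher} for fractional orders. Strichartz estimates on time intervals adapted to the frequency are familiar from \cite{BGT,KT}, and underlie the treatment of white noise potentials in \cite{MZ1,TV2,DLTV,MZ2}. To our knowledge, time averages have not been used for \eqref{eq:NLS} before.

Section \ref{sec:basics} fixes the setting and states the results that we quote: textbook facts on function spaces and on the equation with a smooth compactly supported potential, and the convergence of the noise from \cite{HL}. Section \ref{sec:energy} draws the consequences of energy conservation. The two steps above occupy Section \ref{sec:averages}, and the solution is constructed in Section \ref{sec:global}.

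\subsection*{Notation}
We put $\w=(1+|x|^2)^{1/2}$ and write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$. The Littlewood--Paley blocks are $P_N$, $N=1,2,4,\dots$. The relation $a\lesssim b$ means $a\le Cb$. The constant may depend on $\lambda$, $\sigma$, $T$, the initial datum and the exponents involved, but never on $t$, $h$ or $N$. It is uniform when the coefficients $(Y,V)$ range over a bounded subset of the space $\NN$ of Definition \ref{def:N}.

\section{Definitions and basic facts}\label{sec:basics}
\subsection{Weighted Sobolev and H\"older spaces}
We denote by $L^p_\mu$, $H^s_\mu$ and $\CC^s_\mu$ the spaces of those $f$ for which $\w^\mu f$ lies in $L^p$, $H^s$ and $\CC^s=B^s_{\infty,\infty}$ respectively, with the corresponding norms. Thus $H^s_\mu$ is the space $H^s(\w^\mu)$ of \cite{DM}. The following facts are standard, see \cite[Chapter 4]{ET}, \cite[Chapter 6]{Triebel} and, for the products, \cite[Chapter 2]{BCD}.

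\begin{lemma}\label{lem:spaces}
\begin{enumerate}[(i)]
\item (Embeddings) The inclusions $H^s_\mu\subset H^{s'}_{\mu'}$ and $\CC^s_\mu\subset\CC^{s'}_{\mu'}$ are continuous for $s\ge s'$, $\mu\ge\mu'$, and compact if both inequalities are strict. Moreover $H^{1-2/p}_\mu\subset L^p_\mu$ for $2\le p<\infty$, and $H^s_\mu\subset L^\infty_\mu$ for $s>1$. The gradient lowers $s$ by one and preserves $\mu$.
\item (Interpolation) If $(s,\mu)=(1-\theta)(s_0,\mu_0)+\theta(s_1,\mu_1)$ with $\theta\in[0,1]$, then
\[
\|f\|_{H^s_\mu}\lesssim\|f\|_{H^{s_0}_{\mu_0}}^{1-\theta}\|f\|_{H^{s_1}_{\mu_1}}^{\theta}.
\]
\item (Products) Multiplication is continuous from $\CC^\alpha_\mu\times H^s_\nu$ to $H^s_{\mu+\nu}$ if $|s|<\alpha$, and from $\CC^{-\alpha}_\mu\times H^s_\nu$ to $H^{-s}_{\mu+\nu}$ if $0<\alpha<s$.
\end{enumerate}
\end{lemma}

\subsection{Growth of the noise}
Let $G$ be the truncated Green's function of \cite{HL}. It has compact support, is smooth away from the origin and equals $\frac1{2\pi}\log|x|$ near it. Then $Y_\xi=G*\xi$ satisfies $\Delta Y_\xi=\xi+\varphi*\xi$ with $\varphi\in C_c^\infty$. Given a mollifier $\rho\in C_c^\infty(B(0,1))$ and $\eps\in(0,1]$, put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, $\xi_\eps=\rho_\eps*\xi$ and
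\[
Y_\eps=\rho_\eps*Y_\xi,\qquad V_\eps=|\nabla Y_\eps|^2-c_\eps-\varphi*\xi_\eps,\qquad V_\xi={:}|\nabla Y_\xi|^2{:}-\varphi*\xi,
\]
where $c_\eps=\EE|\nabla Y_\eps(0)|^2$ and the colons denote the Wick product. By \cite[Lemma 1.1, Corollary 1.2, Proposition 1.3]{HL}, for every $\eta\in(0,1/2)$ these pairs lie almost surely in $\CC^{1-\eta}_{-\eta}\times\CC^{-\eta}_{-\eta}$, and
\begin{align}\label{eq:HL}
(Y_\eps,V_\eps)\to(Y_\xi,V_\xi)\quad\text{in probability in }\CC^{1-\eta}_{-\eta}\times\CC^{-\eta}_{-\eta}\text{ as }\eps\to0.
\end{align}

\begin{definition}\label{def:N}
Let $\NN$ be the set of real pairs $(Y,V)$ such that
\[
(Y,V,e^{|Y|})\in\CC^{1-\eta}_{-\eta}\times\CC^{-\eta}_{-\eta}\times L^\infty_{-\eta}\qquad\text{for all }\eta\in(0,1/2).
\]
Boundedness and convergence in $\NN$ mean boundedness and convergence of this triple for each $\eta$. A pair is \emph{regular} if $Y,V\in C_c^\infty$.
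\end{definition}

Countably many $\eta$ suffice, so $\NN$ is metrizable. Convergent sequences are bounded.

\begin{lemma}\label{lem:noise}
Regular pairs are dense in $\NN$. The pairs $(Y_\eps,V_\eps)$ and $(Y_\xi,V_\xi)$ belong to $\NN$ almost surely, and $(Y_\eps,V_\eps)\to(Y_\xi,V_\xi)$ in probability in $\NN$.
\end{lemma}
\begin{proof}
The condition on $e^{|Y|}$ says that $|Y|\le\eta\log\w+C_\eta$ for every $\eta>0$. This family of bounds is preserved, uniformly in $n$, by convolution with $\rho_{1/n}$ and by multiplication with $\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. So are the H\"older bounds. Applying both operations to $(Y,V)\in\NN$ gives a bounded sequence of regular pairs that converges to $(Y,V)$ in distributions. By the compact embeddings the first two entries of the triple converge in norm. The third converges locally uniformly and is bounded in $L^\infty_{-\eta/2}$, hence converges in $L^\infty_{-\eta}$.

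The field $Y_\xi$ is continuous, Gaussian and stationary. By Fernique's theorem
\[
\EE\sum_{k\in\mathbb Z^2}\langle k\rangle^{-3}\sup_{k+[0,1]^2}e^{p|Y_\xi|}<\infty\qquad\text{for all }p\in\mathbb N,
\]
so that almost surely $e^{|Y_\xi|}\in L^\infty_{-3/p}$ for all $p$. As above, $e^{|Y_\eps|}$ then converges almost surely to $e^{|Y_\xi|}$ in every $L^\infty_{-\eta}$. The other two entries are covered by \eqref{eq:HL}.
\end{proof}

\subsection{The transformed equation and its conserved quantities}
From here until Theorem \ref{thm:main} everything is deterministic. Fix $\delta_0\in(0,1/2)$ and $v_0\in H^2_{\delta_0}$. For $(Y,V)\in\NN$ we set
\[
Bz=Vz-2\nabla Y\cdot\nabla z,\qquad L=\Delta+B,\qquad F(z)=\lambda|e^{-Y}z|^{2\sigma}z,
\]
and consider
\begin{align}\label{eq:v}
\ii\partial_tv=Lv+F(v),\qquad v(0)=v_0.
\end{align}
We always write $u=e^{-Y}v$. For the pair $(Y_\eps,V_\eps)$, the function $u$ solves \eqref{eq:NLS} with $\xi_\eps-c_\eps$ in place of $\xi$. For $(Y_\xi,V_\xi)$, equation \eqref{eq:v} is the renormalized problem of \cite{DM}.

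Let $c\in\RR$. Since $|e^a-e^b|\le|a-b|(e^a+e^b)$, the function $e^{cY}$ is bounded in every $\CC^{1-\eta}_{-\eta}$. By the compact embeddings it depends continuously on $(Y,V)$ there. The product rules with small $\eta$ therefore give, for $|s|<1$, $\kappa\in(0,1)$ and $\mu<\nu$,
\begin{align}\label{eq:products}
\|e^{cY}z\|_{H^s_\mu}\lesssim\|z\|_{H^s_\nu},\qquad
\|Vz\|_{H^{-\kappa}_\mu}\lesssim\|z\|_{H^\kappa_\nu},\qquad
\|Bz\|_{H^{-\kappa}_\mu}\lesssim\|z\|_{H^{1+\kappa}_\nu},
\end{align}
and these three operators depend continuously on $(Y,V)$. In particular the scalar product $(z,w)_Y=\int z\bar w\,e^{-2Y}\dd x$ extends by duality, with
\begin{align}\label{eq:pairing}
|(z,w)_Y|\lesssim\|z\|_{H^{-\kappa}_\mu}\|w\|_{H^\kappa_\nu}\qquad(0\le\kappa<1,\ \mu+\nu>0).
\end{align}
For a regular pair, $z\in H^2$ and $w\in H^1$, integration by parts gives
\begin{align}\label{eq:form}
(Lz,w)_Y=-(\nabla z,\nabla w)_Y+(Vz,w)_Y,
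\end{align}
so that $(Lz,z)_Y$ is real. If $1<\gamma\le3/2$ and $\mu>0$, then $L$ maps $H^\gamma_\mu$ to $H^{\gamma-2}$, which pairs with $H^\gamma_\mu\subset H^{2-\gamma}_\mu$. By density and continuity, $(Lz,z)_Y$ is thus real for all $(Y,V)\in\NN$ and $z\in H^\gamma_\mu$.

By a \emph{solution} we mean a function $v\in C([0,T];H^\gamma_\mu)$, for some $\gamma>1$ and $\mu>0$, that satisfies the equation in distributions. Then $u\in C([0,T];L^2\cap L^\infty)$.

\begin{lemma}\label{lem:stability}
Two solutions $v,\tilde v$ for the same pair $(Y,V)\in\NN$, with arbitrary initial values, satisfy
\[
\|u(t)-\tilde u(t)\|_2\le\|u(0)-\tilde u(0)\|_2\,\exp\Big(C\int_0^t\big(\|u\|_\infty^{2\sigma}+\|\tilde u\|_\infty^{2\sigma}\big)\,\dd\tau\Big),
\]
where $C$ depends only on $\lambda$ and $\sigma$.
\end{lemma}
\begin{proof}
We may take $\gamma\le3/2$. The difference $z=v-\tilde v$ is continuous in $H^{2-\gamma}_\mu$ and, by the equation, continuously differentiable in $H^{\gamma-2}$. By \eqref{eq:pairing} we can differentiate $(z,z)_Y=\|u-\tilde u\|_2^2$. Since $(Lz,z)_Y$ is real,
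\[
\frac{\dd}{\dd t}\|u-\tilde u\|_2^2=2\im\big(F(v)-F(\tilde v),z\big)_Y\le2C\big(\|u\|_\infty^{2\sigma}+\|\tilde u\|_\infty^{2\sigma}\big)\|u-\tilde u\|_2^2.
\]
Gronwall's lemma concludes.
\end{proof}

For a regular pair, \eqref{eq:v} is equivalent to
\[
\ii\partial_tu=\Delta u+Wu+\lambda|u|^{2\sigma}u,\qquad u(0)=e^{-Y}v_0\in H^2,
\]
with the real potential $W=V+\Delta Y-|\nabla Y|^2\in C_c^\infty$. As $\lambda\le0$ or $\sigma<1$, the classical theory (\cite{Kato}, \cite[Chapters 4--6]{Cazenave}) provides a global solution $u\in C(\RR;H^2)\cap C^1(\RR;L^2)$. It conserves $\|u\|_2$ and the energy $\int(|\nabla u|^2-W|u|^2-\frac{\lambda}{\sigma+1}|u|^{2\sigma+2})\,\dd x$, which by \eqref{eq:form} equals
\[
E(v)=\|e^{-Y}\nabla v\|_2^2-(Vv,v)_Y-\frac\lambda{\sigma+1}\|u\|_{2\sigma+2}^{2\sigma+2}.
\]

\section{Moments and energy bound}\label{sec:energy}
In this section and the next, $(Y,V)$ is regular and $v=e^Yu$ is given by the classical solution. All estimates hold for $t\in[0,T]$ and $h\in(0,1]$. As $T$ is arbitrary, we may use them on $[0,T+1]$ as well.

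\begin{proposition}\label{prop:energy}
For all $\delta<\delta_0$ and $\mu>0$,
\[
\|e^{-Y}\nabla v\|_2+\|v\|_{H^1_{-\mu}}+\|v\|_{L^2_\delta}+\|F(v)\|_2+\|e^{-Y}F(v)\|_2\lesssim1.
\]
For every $s\in[0,1)$ there is $\mu>0$ such that $\|v\|_{H^s_\mu}\lesssim1$.
\end{proposition}
\begin{proof}
Let $R=1+\sup_{[0,T]}\|e^{-Y}\nabla v\|_2$ and $0<\delta<\delta_0$. Conservation of mass gives $\|u\|_2\lesssim1$, hence $\|v\|_{H^1_{-\mu}}\lesssim R$ for all $\mu>0$. The weight $m=\min(\w^{2\delta},n)$ has $|\nabla m|\le1$, so by \eqref{eq:form}
\[
\frac{\dd}{\dd t}\int m|u|^2\,\dd x=2\im(Lv,mv)_Y=-2\im(\nabla v,v\nabla m)_Y\lesssim R.
\]
Integrating and letting $n\to\infty$ yields $\|u\|_{L^2_\delta}^2\lesssim R$. For $\kappa\in(0,1/2)$, H\"older's inequality then gives
\[
\|v\|_{L^2_{\kappa\delta/2}}\lesssim\|u\|_{L^2_{\kappa\delta}}\le\|u\|_2^{1-\kappa}\|u\|_{L^2_\delta}^\kappa\lesssim R^\kappa.
\]
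We interpolate this with the bound in $H^1_{-\mu}$ for small $\mu$. For each $s\in[0,1)$ we obtain some $\mu>0$ with
\begin{align}\label{eq:Hs}
\|v\|_{H^s_\mu}\lesssim R^{s+\kappa}.
\end{align}
By \eqref{eq:products}, \eqref{eq:pairing} and Sobolev embedding,
\[
|(Vv,v)_Y|\lesssim\|v\|_{H^{1/2}_\mu}^2,\qquad\|u\|_{2\sigma+2}\lesssim\|v\|_{H^{\sigma/(\sigma+1)}_\mu}\qquad(\mu>0).
\]
These bounds also show that $|E(v_0)|\lesssim1$. Conservation of energy and \eqref{eq:Hs} now give
\[
R^2\lesssim R^{1+2\kappa}+\max(\lambda,0)\,R^{2\sigma+(2\sigma+2)\kappa}.
\]
Since $\lambda\le0$ or $\sigma<1$, a small $\kappa$ yields $R\lesssim1$. This proves the bounds on $v$, because $\|v\|_{L^2_\delta}\lesssim\|u\|_{L^2_{\delta'}}$ for $\delta<\delta'<\delta_0$. Finally $|F(v)|+|e^{-Y}F(v)|\lesssim(\w^\mu|v|)^{2\sigma+1}$ for all $\mu>0$, and $H^s_\mu\subset L^{4\sigma+2}_\mu$ for $s=2\sigma/(2\sigma+1)$.
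\end{proof}

The energy also controls increments in time. At $t=0$ the regularity of $v_0$ gives a better exponent.

\begin{lemma}\label{lem:increments}
We have $\|u(t+h)-u(t)\|_2\lesssim h^{1/2}$, and $\|u(h)-u(0)\|_2\lesssim h^\theta$ for every $\theta<1$.
\end{lemma}
\begin{proof}
Fix $t$ and put $z(\tau)=v(t+\tau)-v(t)$ and $y(\tau)=\|e^{-Y}z(\tau)\|_2\lesssim1$. Then $\ii\partial_\tau z=Lz+Lv(t)+F(v(t+\tau))$. As $(Lz,z)_Y$ is real and $\|e^{-Y}F(v)\|_2\lesssim1$,
\[
\frac{\dd}{\dd\tau}\,y^2\lesssim|(Lv(t),z)_Y|+y.
\]
By \eqref{eq:form} and Proposition \ref{prop:energy}, for small $\mu>0$,
\[
|(Lv(t),z)_Y|\lesssim\|e^{-Y}\nabla v(t)\|_2\|e^{-Y}\nabla z\|_2+\|v(t)\|_{H^{1/2}_\mu}\|z\|_{H^{1/2}_\mu}\lesssim1,
\]
which proves the first claim. Now let $t=0$, $\kappa\in(0,1)$ and $\mu=\delta_0/3$. By \eqref{eq:products} we have $\|Lv_0\|_{H^{-\kappa}_{2\mu}}\lesssim1$, and therefore
\[
|(Lv_0,z)_Y|\lesssim\|z\|_{H^\kappa_{-\mu}}\lesssim\|z\|_{L^2_{-\mu}}^{1-\kappa}\|z\|_{H^1_{-\mu}}^\kappa\lesssim y^{1-\kappa}.
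\]
Thus $M=\sup_{[0,h]}y$ satisfies $M^2\lesssim hM^{1-\kappa}$, that is, $M\lesssim h^{1/(1+\kappa)}$.
\end{proof}

Set $\delta_1=\delta_0/2$, so that $\|v\|_{L^2_{\delta_1}}\lesssim1$. This moment lets us pass from increments of $u$ to increments of $v$. For $z=v(t+h)-v(t)$, $\kappa\in(0,1)$ and $\mu=\kappa\delta_1/(1-\kappa)$, H\"older's inequality gives
\begin{align}\label{eq:utov}
\|z\|_2\le\|z\|_{L^2_{-\mu}}^{1-\kappa}\|z\|_{L^2_{\delta_1}}^\kappa\lesssim\|u(t+h)-u(t)\|_2^{1-\kappa}.
\end{align}
Taking $\kappa=1/3$, we obtain for the modulus of continuity of $v$
\begin{align}\label{eq:omega}
\omega(h):=\sup_{0\le t\le T,\ 0\le\tau\le h}\|v(t+\tau)-v(t)\|_2\lesssim h^{1/3}.
\end{align}

\section{Time averages and a priori bound in $H^\gamma$}\label{sec:averages}
Write $f^h(t)=h^{-1}\int_0^hf(t+\tau)\,\dd\tau$. Averaging \eqref{eq:v} gives
\begin{align}\label{eq:vh}
\ii\partial_tv^h=\Delta v^h+Bv^h+F(v)^h,\qquad\|\partial_tv^h\|_2\le\frac{\omega(h)}h,\qquad\|v-v^h\|_2\le\omega(h).
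\end{align}
The bounds of Proposition \ref{prop:energy} pass to $v^h$ and $F(v)^h$. If $0<\kappa<s-1<1$, then \eqref{eq:products} and interpolation between $H^s$ and $L^2_{\delta_1}$ yield
\begin{align}\label{eq:B}
\|Bv^h\|_{H^{-\kappa}}\lesssim\|v^h\|_{H^{1+\kappa}_\mu}\lesssim\|v^h\|_{H^s}^{(1+\kappa)/s},\qquad\mu=\Big(1-\frac{1+\kappa}s\Big)\delta_1>0.
\end{align}

\begin{lemma}\label{lem:average}
For every $s\in(1,2)$ we have $\|v^h\|_{H^s}\lesssim1+\omega(h)/h$.
\end{lemma}
\begin{proof}
Choose $0<\kappa<\min(s-1,2-s)$. Solving \eqref{eq:vh} for $\Delta v^h$ and using \eqref{eq:B}, we find
\[
\|v^h\|_{H^s}\lesssim\|v^h\|_2+\|\Delta v^h\|_{H^{-\kappa}}\lesssim1+\frac{\omega(h)}h+\|v^h\|_{H^s}^{(1+\kappa)/s}.
\]
The last term is finite and its exponent is less than one, so it can be absorbed.
\end{proof}

Our first application needs the Strichartz estimate for the free equation \cite[Theorem 2.3.3]{Cazenave}. If $2<p<\infty$, $\frac1p+\frac1q=\frac12$, and $z\in C(I;L^2)$ solves $\ii\partial_tz=\Delta z+g$ on a compact interval $I$, then
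\begin{align}\label{eq:Strichartz}
\|z\|_{L^p(I;L^q)}\le C_p\big(\|z\|_{L^\infty(I;L^2)}+\|g\|_{L^1(I;L^2)}\big).
\end{align}

\begin{proposition}\label{prop:Linfty}
For every $p\in(2,\infty)$ we have $\|u\|_{L^p([0,T];L^\infty)}\lesssim1$.
\end{proposition}
\begin{proof}
Fix $N$, and put $h=N^{-6}$ and $\kappa=1/(74p)$. We have $\|v^h\|_{H^{1-\kappa}}\lesssim1$ by Proposition \ref{prop:energy} and $\|v^h\|_{H^{3/2}}\lesssim h^{-1}$ by Lemma \ref{lem:average}. Interpolation with $\theta=3\kappa/(\frac12+\kappa)\le6\kappa$ gives $\|v^h\|_{H^{1+2\kappa}}\lesssim N^{36\kappa}$, and so $\|Bv^h\|_{H^{-\kappa}}\lesssim N^{36\kappa}$ by \eqref{eq:B}. Hence $z=P_Nv^h$ solves $\ii\partial_tz=\Delta z+g$, where $g=P_N(Bv^h+F(v)^h)$ and
\[
\|z\|_2\lesssim N^{\kappa-1},\qquad\|g\|_2\lesssim N^{37\kappa}.
\]
Cut $[0,T]$ into $N$ intervals of equal length. On each of them the right hand side of \eqref{eq:Strichartz} is $\lesssim N^{37\kappa-1}$. Summing $p$-th powers and applying Bernstein's inequality, we get
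\[
\|P_Nv^h\|_{L^p([0,T];L^\infty)}\lesssim N^{2/q}N^{1/p}N^{37\kappa-1}=N^{-1/(2p)}.
\]
Bernstein's inequality and \eqref{eq:omega} also give $\|P_N(v-v^h)\|_\infty\lesssim Nh^{1/3}=N^{-1}$. Therefore $\|P_Nv\|_{L^p([0,T];L^\infty)}\lesssim N^{-1/(2p)}$, and summation over $N$ shows that
\[
\|v\|_{L^p([0,T];\CC^\alpha)}\lesssim1,\qquad\alpha=1/(4p).
\]

It remains to absorb the factor $e^{-Y}$. Comparing $v(x)$ with the mean of $v$ over the disc of radius $r=\w^{-\delta_1/2}$ around $x$, we obtain
\[
|v(x)|\lesssim r^\alpha\|v\|_{\CC^\alpha}+r^{-1}\w^{-\delta_1}\|v\|_{L^2_{\delta_1}}\lesssim\w^{-\alpha\delta_1/2}\big(1+\|v\|_{\CC^\alpha}\big).
\]
Since $e^{-Y}\lesssim\w^{\alpha\delta_1/2}$, this gives $\|u\|_\infty\lesssim1+\|v\|_{\CC^\alpha}$.
\end{proof}

The second application is the bound that allows us to pass to the limit.

\begin{proposition}\label{prop:Hgamma}
For $\gamma\in(1,2)$ and $\delta<(1-\frac\gamma2)\delta_0$ we have $\|v\|_{H^\gamma_\delta}\lesssim1$.
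\end{proposition}
\begin{proof}
The function $v$ is continuous in $H^2$ and bounded in $L^2_{\delta_1}$, hence continuous in $H^{3/2}_{\delta_1/4}$. So Lemma \ref{lem:stability} applies to $v$ and $v(\cdot+h)$. With Proposition \ref{prop:Linfty} and Lemma \ref{lem:increments} it gives
\[
\|u(t+h)-u(t)\|_2\lesssim\|u(h)-u(0)\|_2\lesssim h^\theta\qquad\text{for all }\theta<1.
\]
By \eqref{eq:utov}, also $\omega(h)\lesssim h^\theta$ for all $\theta<1$. For $s\in(1,2)$ and $h=N^{-s}$, Lemma \ref{lem:average} now yields
\[
\|P_Nv\|_2\lesssim\|v-v^h\|_2+N^{-s}\|v^h\|_{H^s}\lesssim h^\theta+N^{-s}h^{\theta-1}=2N^{-s\theta}.
\]
As $s\theta$ can be arbitrarily close to $2$, we have $\|v\|_{H^r}\lesssim1$ for all $r<2$. Interpolation with the bounds in $L^2_{\delta'}$, $\delta'<\delta_0$, proves the claim.
\end{proof}

\section{Global existence}\label{sec:global}
We first solve the equation for every pair in $\NN$.

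\begin{theorem}\label{thm:deterministic}
Let $\lambda\le0$ or $\sigma<1$. For all $(Y,V)\in\NN$ and $T>0$, the problem \eqref{eq:v} has exactly one solution $v$ on $[0,T]$. For all $\gamma\in(1,2)$ and $\delta<(1-\frac\gamma2)\delta_0$ it belongs to $X=C([0,T];H^\gamma_\delta)$, and the map $(Y,V)\mapsto v$ is continuous from $\NN$ to $X$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:stability}. For the rest it suffices to consider $\delta>0$.

Let $(Y_n,V_n)$ be any sequence of regular pairs converging to $(Y,V)$; such sequences exist by Lemma \ref{lem:noise}. Denote the corresponding solutions by $v_n$. By Proposition \ref{prop:Hgamma} with slightly larger $\gamma$ and $\delta$, all values $v_n(t)$ lie in one compact subset of $H^\gamma_\delta$. On this set the norms of $L^2$ and $H^\gamma_\delta$ define uniformly equivalent metrics. Hence the $v_n$ are equicontinuous in $H^\gamma_\delta$ by \eqref{eq:omega}, and relatively compact in $X$ by the Arzel\`a--Ascoli theorem.

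Let $v$ be the limit of a subsequence. Along it, $V_nv_n-2\nabla Y_n\cdot\nabla v_n\to Bv$ in $C([0,T];H^{1-\gamma})$, by \eqref{eq:products} and the continuous dependence of $B$ on the pair. The nonlinear terms converge locally uniformly, because $Y_n$ and $v_n$ do. So $v$ solves \eqref{eq:v}, and by uniqueness the whole sequence converges to $v$ in $X$.

Finally let arbitrary pairs $(Y_n,V_n)\in\NN$, with solutions $v_n$, converge to $(Y,V)$. By what we have just shown, there is a regular pair within distance $1/n$ of $(Y_n,V_n)$ whose solution $\tilde v_n$ satisfies $\|\tilde v_n-v_n\|_X\le1/n$. These regular pairs converge to $(Y,V)$. Thus $\tilde v_n\to v$, and so $v_n\to v$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda\le0$ or $\sigma<1$, and let $v_0\in H^2_{\delta_0}$ with $\delta_0\in(0,1/2)$. Almost surely, for every $T>0$, the problem
\[
\ii\partial_tv=\Delta v+v\,\big({:}|\nabla Y_\xi|^2{:}-\varphi*\xi\big)-2\nabla Y_\xi\cdot\nabla v+\lambda e^{-2\sigma Y_\xi}|v|^{2\sigma}v,\qquad v(0)=v_0,
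\]
has a solution $v$ that lies in $C([0,T];H^\gamma_\delta)$ for all $\gamma\in(1,2)$ and $\delta<(1-\frac\gamma2)\delta_0$. It is already unique in any one of these spaces with $\delta>0$. The same holds for the mollified problem, that is, for \eqref{eq:v} with the pair $(Y_\eps,V_\eps)$. Its solutions $v_\eps$ converge to $v$ in probability in each of these spaces as $\eps\to0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:noise}, Theorem \ref{thm:deterministic} applies almost surely to $(Y_\xi,V_\xi)$ and to $(Y_\eps,V_\eps)$. The solution map is continuous, so $v$ and $v_\eps$ are measurable, and the convergence in probability of the pairs carries over to the solutions.
\end{proof}

\end{document}
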